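\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\DD}{\mathcal{D}}

\title{\bf Optimal Gaussian approximation of the giant strong component along the whole supercritical evolution of a random digraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pittel and Poole proved that the numbers of vertices and arcs of the giant strong component of $D(n,m=tn)$, or of $D(n,p=t/n)$, are jointly asymptotically Gaussian for fixed $t>1$. We approximate the entire trajectory of this pair, from the critical window to the threshold for strong connectivity, by one Gaussian Markov process whose covariance is given in closed form. Let $\theta>0$ solve $1-\theta=e^{-t\theta}$, and put $N=n\theta^3(1-\theta)$. Measured in standard deviations, the error is $O(N^{-1/2}\ln N)$, simultaneously at all times with $N\ge\omega$, where $\omega\to\infty$ arbitrarily slowly. Both the range and the order of the error are best possible. The proof follows the $(1,1)$-core backward in time, and transfers a Koml\'os--Major--Tusn\'ady coupling to the resulting Markov chain by a change of measure.
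\end{abstract}

\section{Introduction}

\subsection{Definitions and main results}

Give the $n(n-1)$ possible arcs on $[n]$ independent uniform labels in $[0,1]$. Let $D(n,m)$ consist of the $m$ arcs with the smallest labels, and $D(n,p)$ of the arcs with labels at most $p$. Thus each model is an increasing process. Let $V_1,A_1$ be the vertex set and the arc set of a largest strong component, and $\mathbf U=(|V_1|,|A_1|)^T$. We write a.a.s.\ for ``with probability tending to $1$ as $n\to\infty$''.

For $t>1$, let $\theta=\theta(t)$ be the positive root of $1-\theta=e^{-t\theta}$, and set
\[
\rho=1-\theta,\qquad \kappa=1-t\rho,\qquad \bmu=(\theta^2,t\theta^2)^T,\qquad N=N(t)=n\theta^3\rho .
\]
We have $N\to\infty$ exactly when $n^{1/3}(t-1)\to\infty$ and $\ln n-t\to\infty$.

Pittel and Poole~\cite{PP} proved, in both models, that $n^{-1/2}(\mathbf U-n\bmu(t))$ has a Gaussian limit when the density $t=m/n$, or $t=np$, converges in $(1,\infty)$. They obtained the covariance matrix in integral form. To describe the joint behavior at all densities, let
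\begin{equation}\label{Lambda}
\Lambda(t)=\frac1{\theta^2}\begin{pmatrix}2\rho/\kappa-\rho^2&-\rho^2\\ -\rho^2&(1-\theta^2)/t-\rho^2\end{pmatrix}.
\end{equation}
Let $Z=(Z_1,Z_2)^T$ be the continuous centered Gaussian process on $(1,\infty)$ with $E[Z(s)Z(t)^T]=\Lambda(\max\{s,t\})$; it is constructed in Section~\ref{sec:par}. Put
\[
G(t)=Z_1(t)\,\bmu(t)+tZ_2(t)\,\bmu'(t),\qquad \mathbf B(t)=\operatorname{Cov}G(t).
\]

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following holds for every $\omega=\omega(n)\to\infty$.

{\bf (i)} The process $\{D(n,m)\}$ can be coupled with $G$ so that a.a.s., for all $t=m/n>1$ with $N(t)\ge\omega$,
\begin{equation}\label{mainbound}
\left|\mathbf B(t)^{-1/2}\left(\frac{\mathbf U-n\bmu(t)}{\sqrt n}-G(t)\right)\right|\le C\,\frac{\ln N(t)}{\sqrt{N(t)}}.
\end{equation}

{\bf (ii)} The same holds for $\{D(n,p=t/n)\}$ and all real $t>1$ with $N(t)\ge\omega$, if $\Lambda(t)$ is replaced by $\Lambda(t)+\diag(0,1/t)$ in the definitions of $G$ and $\mathbf B$.
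\end{theorem}

In part (i), the bound amounts to an error $O(\theta^{-1}\ln N)$ in $|V_1|$ and $O(\sqrt t\ln N)$ in $|A_1|-t|V_1|$. On a compact subinterval of $(1,\infty)$, both counts are therefore approximated within $O(\ln n)$.

The range cannot be enlarged. Indeed, $\mathbf B_{11}$ is of order $\theta\rho$ and $0\le|V_1|\le n$. So if $N$ stays bounded, the standardized $|V_1|$ is bounded on one side. The error cannot be reduced either, in any part of the range.

\begin{theorem}\label{lower}
There is an absolute constant $\gamma>0$ with the following property. Let $t=t(n)$ satisfy $N(t)\to\infty$. In either model, and under any coupling, a.a.s.\ there is a density $s\in[t,t+\theta(t)]$ at which
\[
\bigl||V_1|-n\theta(s)^2-\sqrt n\,G_1(s)\bigr|\ge\gamma\,\theta(t)^{-1}\ln N(t).
\]
\end{theorem}

Theorem~\ref{main} implies a functional central limit theorem in each supercritical regime. It also applies to statistics that involve all regimes at once, such as the largest standardized deviation.

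\begin{corollary}\label{DE}
In $D(n,p=t/n)$ we have $\mathbf B_{11}(t)=(t\theta^2)'(\rho^2+2\theta')$. With $u_n=\ln(\frac43\ln n)$, for every real $x$,
\[
P\left(\sqrt{2u_n}\sup_{t:\,N(t)\ge\ln n}\frac{\bigl||V_1|-n\theta^2\bigr|}{\sqrt{n\mathbf B_{11}(t)}}\le 2u_n+\frac12\ln\frac{u_n}{4\pi}+x\right)\to\exp(-2e^{-x}).
\]
\end{corollary}

\subsection{Earlier work, and the undirected case}

The phase transition for strong components is due to Karp~\cite{Karp} and \L uczak~\cite{Luczak}. \L uczak and Seierstad~\cite{LS} found the order of the barely supercritical giant; for the critical window see \cite{Coulson,Dovgal,GS}. The closest result to ours is the theorem of Pittel and Poole. They conjectured that asymptotic normality, stated for the $(1,1)$-core, persists for $t-1\gg n^{-1/3}$. This follows by evaluating our approximation at one time; see the end of Section~\ref{sec:m}. We know of no earlier process-level limit theorem for the fluctuations of the strong giant.

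For undirected graphs, Enriquez, Faraud and Lemaire~\cite{EFL} proved a functional central limit theorem for the order of the giant on compact supercritical intervals. Corujo, Lemaire and Limic~\cite{CLL} gave another proof and treated the barely supercritical regime. Bhamidi, Budhiraja and Sakanaveeti~\cite{BBS} included the surplus. The proof in \cite{CLL} encodes the components at all times by one walk. A strong component is the intersection of a descendant set and an ancestor set, and that encoding does not apply to it.

Several ideas below are borrowed. Replacing the strong giant by the $(1,1)$-core, and studying the core through a Markovian deletion process, is the strategy of \cite{PP}; it has its roots in \cite{PSW}. Sato~\cite{Sato} studied the cascade caused by deleting one edge of a random undirected $k$-core. Logarithmic error bounds go back to Koml\'os, Major and Tusn\'ady~\cite{KMT}, and Kurtz~\cite{Kurtz} extended them to density dependent chains by time changes. Our transition laws degenerate at both ends of the range. We use instead Zaitsev's multidimensional theorem~\cite{Zaitsev}, and compare two likelihood ratios on the coupled space, a device used in statistics by Nussbaum~\cite{Nussbaum}.

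\subsection{Passing to the core}

Let $e_1,e_2,\dots$ be independent uniform elements of $[n]^2$, and let $\DD_m$ be the multidigraph with arcs $e_1,\dots,e_m$. Call an arc \emph{redundant} if it is a loop or repeats an earlier arc. Skipping the redundant arcs gives the process $\{D(n,m)\}$.

The $(1,1)$-core, or simply the \emph{core}, is the largest subdigraph in which all in-degrees and out-degrees are positive. Let $V=V(m)$ and $A=A(m)$ be the numbers of vertices and arcs in the core of $\DD_m$.

\begin{theorem}\label{structure}
Let $\omega\to\infty$. A.a.s., for all $t=m/n$ with $N(t)\ge\omega$, the numbers $V_S,A_S$ of vertices and arcs in the largest strong component $S$ of $\DD_m$ satisfy
\[
0\le\theta\,(V-V_S)\le Ct^{-1}\ln N,\qquad 0\le (A-A_S)-(V-V_S)\le Ct^{-1}\ln N,
\]
and at most $C\ln N$ redundant arcs lie outside $S$. Here $C$ is absolute.
\end{theorem}

\subsection{Following the core}

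With $t=m/n$ and $g=2\rho/\kappa$, define
\[
X(m)=\begin{pmatrix}V-n\theta^2\\ A-tV\end{pmatrix},\qquad
M(t)=\theta^2\begin{pmatrix}1&tg\\0&t\end{pmatrix},\qquad
\Delta(t)=\sqrt N\,\diag(\theta^{-1},\sqrt t).
\]
Since $\theta'=\theta\rho/\kappa$, we have $MZ=(G_1,G_2-tG_1)^T$.

\begin{theorem}\label{core}
Let $\omega\to\infty$. The process $\{\DD_m\}$ can be coupled with $Z$ so that a.a.s., for all $t=m/n$ with $N(t)\ge\omega$,
\[
\bigl|\Delta(t)^{-1}\bigl(X(m)-\sqrt n\,M(t)Z(t)\bigr)\bigr|\le CN^{-1/2}\ln N .
\]
Here $C$ is absolute.
\end{theorem}

Sections~\ref{sec:del}--\ref{sec:coupling} prove Theorem~\ref{core}, Section~\ref{sec:structure} proves Theorem~\ref{structure}, and Section~\ref{sec:final} derives the main results.

\subsection{The parameters near the ends of the range}

As $\epsilon=t-1\downarrow0$, we have $\theta\sim2\epsilon$ and $\kappa\sim\epsilon$. So $\Lambda_{11}\sim1/(2\epsilon^3)$, $\Lambda_{12}\sim-1/(4\epsilon^2)$ and $\Lambda_{22}\sim3/(4\epsilon)$. In both models the covariance matrix of $(G_1,G_2-G_1)$, which corresponds to the order and the excess, is entrywise asymptotic to
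\[
\begin{pmatrix}40\epsilon&60\epsilon^2\\60\epsilon^2&92\epsilon^3\end{pmatrix}.
\]
The constants $40$ and $60$ agree with \cite{PP}. The last one is given there as $272/3$, whereas \eqref{Lambda} yields $8-24+108=92$.

\medskip\noindent{\bf Conventions.} Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ are absolute, apart from dependence on a fixed exponent, and $\gamma$ denotes a small positive absolute constant. Estimates are asserted for sufficiently large $N$. Decreasing $\omega$ strengthens the theorems, so we assume $\omega\le\ln n$. Uniformly for $t>1$,
\begin{equation}\label{basic}
\kappa\asymp\theta\asymp\min\{t-1,1\},\qquad \theta\le2(t-1)\lesssim t\theta,\qquad \theta'\asymp\rho\asymp e^{-t}.
\end{equation}
Each of $t,\theta,\rho,\kappa$ has logarithmic derivative $O(1/\theta)$.

A \emph{block} is an interval $[t_-,t_+]$ with $nt_\pm$ integers and $n(t_+-t_-)=\lfloor n\theta(t_+)/10\rfloor$. Within a block, $t,\theta,\rho,\kappa,N$ vary by bounded factors. If consecutive blocks cover $\{t:N(t)\ge\omega\}$, then $N$ grows geometrically from each end of this interval. Hence
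\begin{equation}\label{sum}
\sum_{\text{blocks}}(\ln N)^{-2}\to0 .
\end{equation}

\section{Backward Deletion Process}\label{sec:del}

We remove the arcs in the reverse order of their arrival.

\begin{lemma}\label{markov}
Condition on $(V(m'),A(m'))$ for all $m'\ge m$. Then the indices of the core arcs of $\DD_m$ form a uniform $A(m)$-subset of $[m]$. Given this subset and the vertex set of the core, the heads and the tails of these arcs form two independent uniform surjections onto that vertex set. Consequently $(V(m),A(m))$ is a Markov chain as $m$ decreases.
\end{lemma}

\begin{proof}
Permuting $e_1,\dots,e_m$ changes no $\DD_{m'}$ with $m'\ge m$. This gives the first claim.

Let $U$ be the vertex set of the core, and replace its head and tail maps by any two surjections onto $U$. For $m'\ge m$, a set containing $U$ induces positive in-degrees and out-degrees in the new $\DD_{m'}$ exactly when it does so in the old one. The set $U$ does so in both. Thus all these cores keep their vertex sets and their numbers of arcs, which gives the second claim.

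Finally, the core of $\DD_{m-1}$ is determined by the core of $\DD_m$ with its indexed arcs.
\end{proof}

The \emph{jump} from $m$ to $m-1$ is the triple $(b,j,a)$. Here $b$ indicates that $e_m$ is a core arc, and $j,a$ are the numbers of vertices and arcs that the core loses. Thus $P(b=1)=A/m$, and $j=a=0$ if $b=0$.

If $b=1$, we find the new core by removing heads and tails of core arcs separately. At first only the head of $e_m$ is \emph{pending}. While there are pending heads, remove one, in depth-first order.
\begin{itemize}
\item If its vertex still has another head, record the outcome $0$.
\item Otherwise delete the vertex and its $k\ge1$ tails, record the outcome $k$, and make the heads of these $k$ arcs pending.
\end{itemize}
One of the $k$ arcs may be $e_m$, whose head is already gone. We call this a \emph{collision}. If the phase ends without a collision, we run a second phase from the tail of $e_m$, with heads and tails interchanged. What remains at the end is the new core.

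We call the list of outcomes the \emph{run}. Without a collision, it is the list of offspring numbers of two plane trees. Then $j$ is the number of positive outcomes, $a-1$ is their sum, and the number of all outcomes is $a+1$.

At every stage, given the outcomes and the arcs and vertices removed so far, the remaining heads and tails form independent uniform surjections onto the remaining vertices. For a positive outcome this is immediate. For the outcome $0$, it holds because every surjection of the other heads has the same number of extensions to the removed head.

\section{Asymptotic Transition Probabilities}\label{sec:trans}

In this section only, we fix a state $(V,A)$ with $A>V$ and put $t=A/V$. Let $\lambda=t\theta$ and $R=V\theta$, and assume that $\rho R$ is large.

\subsection{Degrees in a random surjection}

Let $Y$ have the truncated Poisson law $p_k=\lambda^k/(k!(e^\lambda-1))$, $k\ge1$. Its mean is $t$, its variance is $t\kappa\asymp\lambda$, and $p_1=t\rho$. Let $Y^{(v)}$ be a sum of $v$ independent copies. The preimage sizes of a uniform surjection $[H]\to[v]$ are distributed as these copies conditioned on $Y^{(v)}=H$.

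\begin{lemma}\label{llt}
If $r=vt\kappa$ is large, then for all integers $H$ we have $P(Y^{(v)}=H)\lesssim r^{-1/2}$ and
\[
P(Y^{(v)}=H)=(2\pi r)^{-1/2}\bigl(1+O((1+d^2)/r)\bigr),\qquad d=H-vt .
\]
\end{lemma}

\begin{proof}
Let $\phi(u)=Ee^{iu(Y-t)}$. From $e^z-1=2e^{z/2}\sinh(z/2)$ we get $|\phi(u)|\le e^{-\lambda(1-\cos u)/2}$. Fourier inversion gives the first bound.

For $|u|\le1$, the third and fourth derivatives of $\ln\phi$ are $O(\lambda)$. To see this, put $z=\lambda e^{iu}$, and differentiate $\ln((e^z-1)/z)$ if $\lambda\le1$, or $z+\ln(1-e^{-z})$ if $\lambda>1$. The cubic Taylor term is purely imaginary. So for $|u|\le r^{-1/3}$,
\[
\operatorname{Re}\bigl(\phi(u)^ve^{-iud}\bigr)=e^{-ru^2/2}\bigl(1+O(d^2u^2+r^2u^6+ru^4)\bigr).
\]
Now integrate. The remaining $u\in[-\pi,\pi]$ contribute $O(r^{-3/2})$.
\end{proof}

\subsection{The ideal run}

The \emph{ideal run} with parameter $t$ consists of two independent Galton--Watson trees with offspring law
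\[
q_0=\theta,\qquad q_k=\rho p_k\quad(k\ge1).
\]
The offspring mean is $t\rho=1-\kappa<1$. We define $j$ and $a$ for it as for a run without a collision. The \emph{size} $\sigma$ of any run is the sum of $w(k)$ over its outcomes, where $w(0)=0$ and $w(k)=\theta+|k-t|/\sqrt t$ for $k\ge1$.

\begin{lemma}\label{tail}
The ideal run satisfies $Ee^{\gamma\sigma}\le1+O(\rho)$.
\end{lemma}

\begin{proof}
It suffices to consider one tree. Then $Ee^{\gamma\sigma}$ is the limit of the iterates, started at $1$, of the increasing map $x\mapsto\theta+\rho E[e^{\gamma w(Y)}x^Y]$. Let $\gamma\le1$, and let $t$ exceed a large constant. By Cauchy--Schwarz, the value of the map at $1+1/t$ is $1+O(\rho)\le1+1/t$. This proves the claim for such $t$.

For bounded $t$, an outcome $k$ satisfies $E(k-1)=-\kappa$, $Ew(k)\lesssim\theta$, and
\[
E\bigl[(w(k)+|k-1|)^2e^{w(k)+|k-1|}\bigr]\lesssim\theta .
\]
So for a small constant $\alpha>0$,
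\[
Ee^{\alpha^2w(k)+\alpha(k-1)}\le1-\alpha\kappa+O(\alpha^2\theta)\le1 .
\]
The tree ends when the sum of the terms $k-1$ reaches $-1$. Optional stopping gives $Ee^{\alpha^2\sigma}\le e^\alpha$, which suffices because $\rho\asymp1$.
\end{proof}

\subsection{Comparing the two runs}

\begin{lemma}\label{compare}
Given $b=1$, the true losses $(j,a)$ can be coupled with the ideal losses $(j^\circ,a^\circ)$ so that the following holds. There is an exceptional event $\mathcal F$, of probability $O(\rho\exp(-\gamma(\rho R)^{1/10}))$, such that
\[
E[e^{\gamma\delta}-1;\,\mathcal F^c]\lesssim R^{-1},\qquad
\delta:=\theta|j-j^\circ|+t^{-1/2}|a-a^\circ-t(j-j^\circ)| .
\]
\end{lemma}

\begin{proof}
Consider a stage of the true run at which the size so far is at most $\sigma\le(\rho R)^{1/10}$. Let $v,H,T$ be the numbers of remaining vertices, heads and tails. Then $v\ge V-\sigma/\theta\ge V/2$. Over the positive outcomes so far, $\sum|k-t|\le\sigma\sqrt t$ and $\sum(k-1)\lesssim t\sigma$. The second sum, plus $2$, bounds the numbers of zero outcomes and of pending ends. Hence
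\[
|H-vt|+|T-vt|\lesssim t(1+\sigma).
\]
Put $\eta=(1+\sigma)^2/R$. By Lemma~\ref{llt}, a given vertex has exactly $k$ heads with probability
\begin{equation}\label{degree}
p_k\,\frac{P(Y^{(v-1)}=H-k)}{P(Y^{(v)}=H)}=p_k\left(1+O\Bigl(t\eta+\frac{(k-t)^2}{tR}\Bigr)\right).
\end{equation}
This probability is also $O(p_k)$ for every $k$. The same statements hold for tails.

For $k=1$ the relative error is $O(t\theta\eta)$. For $t\ge2$ this is \eqref{degree}. For $t\le2$, sum \eqref{degree} over $k\ge2$, use $\sum_{k\ge2}k^2p_k\lesssim\theta$, and take the complement.

A given head is alone at its vertex with probability $v/H$ times the probability for $k=1$. This is $\rho(1+O(t\theta\eta))$. So the next outcome is $k$ with probability $q_k(1+O(\eta c_k))$, where
\[
c_0=1,\qquad c_1=t\theta,\qquad c_k=t+(k-t)^2/t\quad(k\ge2).
\]
Given the outcome $k$, a collision has probability at most $k/T$.

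A run of size $\sigma$ has $O(1+t\sigma)$ outcomes $0$, at most $\sigma/\theta$ outcomes $1$, and $O(\sigma)$ larger outcomes. Along the run, the relative errors and the collision probabilities therefore sum to $O(\varepsilon(\sigma))$, where
\[
\varepsilon(\sigma)=(1+t\sigma)(1+\sigma)^3/R\lesssim(\rho R)^{-1/2}.
\]

After a collision, complete the true run with independent ideal trees in place of the missing child and the missing second phase. Consider a pair of trees with size $\sigma\le(\rho R)^{1/10}$ and ideal probability $q$. It occurs without a collision with probability $q(1+O(\varepsilon(\sigma)))$, and with a collision with probability $O(q\varepsilon(\sigma))$. Stopping when the size first exceeds $(\rho R)^{1/10}$ shows that the true probability of a larger size is at most a constant times the ideal one.

Couple the runs maximally, counting a collision as a disagreement. Let $\mathcal F$ be the event that one of the sizes exceeds $(\rho R)^{1/10}$. Lemma~\ref{tail} bounds $P(\mathcal F)$. On agreement $\delta=0$, and otherwise $\delta$ is at most $1$ plus the sum of the two sizes. So for small $\gamma$ the expectation in the lemma is at most a constant times the ideal expectation
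\[
E[\varepsilon(\sigma)e^{2\gamma\sigma}]\lesssim(1+t\rho)/R\lesssim1/R. \qedhere
\]
\end{proof}

\section{The Drift and Covariance Parameters}\label{sec:par}

From now on $t=m/n$ again, and $\upsilon=\theta^2\rho$.

\subsection{The reference jump}

An \emph{ideal jump} with parameters $(\pi,\hat t)$ has $P(b=1)=\pi$. If $b=1$, it takes $(j,a)$ from an ideal run with parameter $\hat t$; otherwise $j=a=0$. The \emph{reference jump} at time $t$ has parameters $(\theta^2,t)$. We encode any jump at time $t$ by
\[
\xi=\bigl(j-\rho(a+b),\ (a-b-tj)/\sqrt t,\ b-\theta^2\bigr)^T .
\]
Solving for $j$ and $a$ gives
\begin{equation}\label{K}
\begin{pmatrix}j-g\theta^2\\ a-tj-\theta^2\end{pmatrix}=K\xi,\qquad
K=\begin{pmatrix}1/\kappa&\rho\sqrt t/\kappa&g\\0&\sqrt t&1\end{pmatrix}.
\end{equation}

For a reference jump with $b=1$, the variables $\xi_1$ and $\sqrt t\,\xi_2$ are the sums of $1_{\{k\ge1\}}-\rho$ and $(k-t)1_{\{k\ge1\}}$ over the outcomes. These summands are centered and uncorrelated, with variances $\theta\rho$ and $\rho t\kappa$. The expected number of outcomes is $2/\kappa$. By Wald's identities,
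\[
E\xi=0,\qquad \Sigma:=\operatorname{Cov}\xi=\theta^2\diag(\theta g,\,2\rho,\,1-\theta^2)\asymp\upsilon I .
\]
If $b=1$ then $|\xi|\lesssim\sigma+\rho$, and if $b=0$ then $|\xi|=\theta^2$. So Lemma~\ref{tail} gives
\begin{equation}\label{bern}
E\bigl[|\xi|^2e^{\gamma|\xi|}\bigr]\lesssim\upsilon .
\end{equation}
For small $|h|$, the function $\psi(h)=\ln Ee^{h\cdot\xi}$ therefore satisfies
\begin{equation}\label{psi}
\psi(h)=\tfrac12h^T\Sigma h+O(\upsilon|h|^3),\qquad \|\psi''(h)\|\lesssim\upsilon .
\end{equation}
To \emph{tilt} the reference law by $h$ is to multiply it by $e^{h\cdot\xi-\psi(h)}$.

\subsection{Solving the differential equations}

We have $(\theta^2)'=g\theta^2$, $g'=g(\rho/\kappa-\theta/\kappa^2)$ and $(\rho^2/\theta^2)'=-\rho g/\theta^2$. Consequently
\begin{equation}\label{ODE}
M'=FM,\qquad F:=\begin{pmatrix}g&g(1/t+\rho/\kappa-\theta/\kappa^2)\\0&g+1/t\end{pmatrix}.
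\end{equation}
Put $\Psi=-M^{-1}K\Sigma^{1/2}$. Since
\[
M^{-1}K=\frac1{\theta^2}\begin{pmatrix}1/\kappa&-\rho\sqrt t/\kappa&0\\0&1/\sqrt t&1/t\end{pmatrix},
\]
the same three derivatives give
\[
\Psi\Psi^T=\frac1{\theta^2}\begin{pmatrix}(\theta g+2t\rho^3)/\kappa^2&-\rho g\\-\rho g&2\rho/t+(1-\theta^2)/t^2\end{pmatrix}=-\Lambda' .
\]
Also $\Lambda(\infty)=0$. So we may take $Z(t)=\int_t^\infty\Psi\,dW$, where $W$ is a standard Brownian motion in $\mathbb R^3$.

The scale of $Z$ is $D=\diag\bigl(\sqrt{\rho/\theta^3},\sqrt{\rho/(t\theta)}\bigr)$. Indeed,
\begin{equation}\label{scale}
\sqrt n\,\Delta^{-1}MD=\begin{pmatrix}1&\sqrt t\,\theta g\\0&1\end{pmatrix},\qquad
\sqrt N\,\Delta^{-1}K=\begin{pmatrix}\theta/\kappa&\theta\rho\sqrt t/\kappa&\theta g\\0&1&1/\sqrt t\end{pmatrix},
\end{equation}
and each of these matrices has both singular values $\asymp1$. Hence, as quadratic forms,
\begin{equation}\label{forms}
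-\Lambda'\asymp D^2/\theta,\qquad \Lambda\asymp D^2,\qquad nM\Lambda M^T\asymp\Delta^2 .
\end{equation}
The last relation shows that the norms in Theorems~\ref{main}(i) and~\ref{core} are equivalent.

The process $Z$ has independent increments as $t$ decreases. By the Gaussian maximal inequality, each of the following bounds fails in a given block with probability $O(N^{-\gamma})$:
\begin{equation}\label{modulus}
|D^{-1}Z(t)|\le\tfrac12\sqrt{\ln N},\qquad
\sup_{|s-t|\le\theta(\ln N)/N}|D^{-1}(Z(s)-Z(t))|\lesssim\frac{\ln N}{\sqrt N}.
\end{equation}
By \eqref{sum}, a.a.s.\ both hold for all $t$ with $N(t)\ge\omega$.

\subsection{Linearizing one step}

Fix a block, with $\ell\asymp n\theta\asymp N/\upsilon$ steps. While we work within a block, $N$ and $D$ are frozen at their values at $t_+$. Define
\[
\hat y(m)=(\sqrt n\,M(t)D)^{-1}X(m),\qquad
h(m)=\frac1{n\theta^2}\left(-\frac{X_2}{\kappa},\ \frac{X_2}{\kappa\sqrt t},\ \frac{X_1+X_2/t}{1-\theta^2}\right)^T .
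\]
Define the matrix $L(t)$ by $h=N^{-1/2}L(t)\hat y$, and put
\[
C(t)=-\sqrt N\,\bigl(\sqrt n\,M(t-1/n)D\bigr)^{-1}K(t).
\]
By \eqref{basic} and \eqref{scale}, the matrices $L$ and $C$ are bounded, and they change by $O(1/\ell)$ in one step.

\begin{lemma}\label{linear}
Suppose $|\hat y(m)|\le\ln N$, and let $\hat t=A/V$.

{\bf (i)} We have $V\asymp n\theta^2$, $A/m\asymp\theta^2$ and $|\hat t-t|\lesssim\theta N^{-1/2}\ln N$. The ideal jump with parameters $(A/m,\hat t)$ has the reference law tilted by $h(m)+O(N^{-1}\ln^2N)$.

{\bf (ii)} If the true jump $(b,j,a)$ is encoded by $\xi$, then
\[
\hat y(m-1)=\hat y(m)+N^{-1/2}C(t)\bigl(\xi-\Sigma h(m)\bigr)+O\bigl(N^{-1/2}(1/\ell+j/n)\bigr).
\]
\end{lemma}

\begin{proof}
(i) By \eqref{scale}, $|X_1|\lesssim\theta^{-1}\sqrt N\ln N$ and $|X_2|\lesssim\sqrt{tN}\ln N$. The first claims follow, because $\hat t-t=X_2/V$ and $A/m-\theta^2=(X_1+X_2/t)/n$.

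Consider an ideal jump with parameters $(\pi,s)$, and let $\lambda=s\theta(s)$. Up to a term free of the parameters, the log-probability of $(b,j,a)$ is
\[
b\ln\pi+(1-b)\ln(1-\pi)+(a+b-j)\ln(1-e^{-\lambda})-j\lambda+(a-b-j)\ln\lambda-j\ln\frac{e^\lambda-1}{\lambda}.
\]
This is affine in $\xi$, so a change of parameters is a tilt. At $\lambda=t\theta$ its $\lambda$-derivative is $-\xi_1/\theta+\xi_2/(\theta\sqrt t)$.

As affine functions of $\xi$, the numbers $a\pm b-j$ have coefficients $O(t)$, and $j$ has coefficients $O(1/\theta)$. So for $s$ between $t$ and $\hat t$, the second $\lambda$-derivative has coefficients $O(t\rho/\theta^2+t/\lambda^2+1/\theta)=O(\theta^{-2})$. Since $(t\theta)'=\theta/\kappa$,
\[
\frac{\hat t\theta(\hat t)-t\theta}{\theta}=\frac{X_2}{n\theta^2\kappa}+O\Bigl(\frac{\ln^2N}N\Bigr)=O\Bigl(\frac{\ln N}{\sqrt N}\Bigr).
\]
Finally, as $\pi$ moves from $\theta^2$ to $A/m$, the coefficient $\ln(\pi/(1-\pi))$ of $b$ changes by the third coordinate of $h(m)$ plus $O(N^{-1}\ln^2N)$. Taylor's formula completes the proof of (i).

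(ii) By \eqref{K} and $(\theta^2)''=O(\rho)$,
\[
X(m-1)=X(m)-K\xi+(0,X_1/n)^T+(O(\rho/n),-j/n)^T .
\]
Direct multiplication gives $K\Sigma h=FX/n+(0,X_1/n)^T$. So the first three terms above equal $(I-F/n)X-K(\xi-\Sigma h)$. By \eqref{ODE}, the entries of $(I-F/n)M(t)$ agree with those of $M(t-1/n)$ within a relative error $O(\ell^{-2})$. Now multiply by $(\sqrt nM(t-1/n)D)^{-1}$, and use \eqref{scale} and $\ell\gtrsim N$.
\end{proof}

\section{Coupling with the Gaussian Process}\label{sec:coupling}

We use the following special case of Zaitsev's theorem~\cite{Zaitsev}.

\begin{theorem}[Zaitsev]\label{zaitsev}
Fix $d\ge1$ and $\alpha>0$. Let $\zeta_1,\dots,\zeta_s$, $s\ge2$, be independent centered vectors in $\mathbb R^d$ with $\operatorname{Cov}\zeta_i\ge\alpha I$ and $Ee^{\alpha|\zeta_i|}\le1/\alpha$. They can be coupled with independent centered Gaussian vectors $\zeta_i'$ having the same covariances, so that
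\[
E\exp\Bigl(c_1\max_{k\le s}\Bigl|\sum_{i\le k}(\zeta_i-\zeta_i')\Bigr|\Bigr)\le s^{c_2},
\]
where $c_1,c_2>0$ depend only on $d$ and $\alpha$.
\end{theorem}

\subsection{A change of measure}

Number the steps of the block by $i=1,\dots,\ell$, in decreasing order of $m$, and write $C_i,L_i,\Sigma_i,\psi_i$ accordingly. Fix $y_0$ with $|y_0|\le2\sqrt{\ln N}$. For a sequence $x=(x_1,\dots,x_\ell)$ in $\mathbb R^3$, define
\begin{equation}\label{rec}
h_i=N^{-1/2}L_iy_{i-1},\qquad y_i=y_{i-1}+N^{-1/2}C_i(x_i-\Sigma_ih_i).
\end{equation}
Define $h_i',y_i'$ in the same way from a sequence $x'$. The $C_i$ have bounded total variation, and $\sum_i\|\Sigma_i\|\lesssim N$. So summation by parts and Gronwall's inequality give
\begin{equation}\label{stable}
\max_i|y_i-y_i'|\lesssim N^{-1/2}\max_k\Bigl|\sum_{i\le k}(x_i-x_i')\Bigr| .
\end{equation}
Likewise, adding error terms to the recursion changes its solution by at most a constant times the sum of their norms.

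We compare two laws on sequences. Under $Q$, given the past, $x_i$ has the reference law tilted by $h_i$; if $|y_{i-1}|>2\ln N$, it has the untilted law instead. Under $Q'$, given the past, $x_i'$ has the law $\mathcal N(\Sigma_ih_i',\Sigma_i)$. Thus $y'$ has independent centered Gaussian increments under $Q'$.

\begin{lemma}\label{tilt}
The laws $Q$ and $Q'$ can be coupled so that, with probability $1-O(N^{-1/10})$,
\[
\max_i|y_i-y_i'|\lesssim N^{-1/2}\ln N,\qquad \max_i|y_i'|\lesssim\sqrt{\ln N}.
\]
\end{lemma}

\begin{proof}
Let $f$ be the density of $Q$ with respect to the product of the reference laws. Let $f'$ be the density of $Q'$ with respect to $\prod_i\mathcal N(0,\Sigma_i)$. Then
\[
\ln f=\sum_i\bigl(h_i\cdot x_i-\psi_i(h_i)\bigr),\qquad
\ln f'=\sum_i\bigl(h_i'\cdot x_i'-\tfrac12h_i'^T\Sigma_ih_i'\bigr),
\]
the first formula being valid when $\max|y_i|\le2\ln N$.

Under $Q'$, we have $\max|y_i'|\lesssim\sqrt{\ln N}$ with probability $1-O(1/N)$. On this event $\sum h_i'^T\Sigma_ih_i'\lesssim\ln N$. Moreover $\ln f'$ is half of this sum, plus a martingale with conditionally Gaussian increments whose conditional variances have this same sum. So there is an absolute constant $c_0$ such that the event
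\[
\mathcal H=\{\max|y_i'|\le c_0\sqrt{\ln N},\ f'\le N^{c_0}\}
\]
satisfies $Q'(\mathcal H)=1-O(1/N)$.

Next we couple the two product laws. Divide the steps into $\asymp N$ consecutive groups of $\asymp1/\upsilon$ steps. By \eqref{psi}, Theorem~\ref{zaitsev} applies to the group sums. Sample the individual terms from their conditional laws given these sums, and call the resulting measure $P$. Within a group, the largest partial sum has a uniformly exponential tail. So with $P$-probability $1-O(N^{-c_0-1})$,
\begin{equation}\label{kmt}
\max_k\Bigl|\sum_{i\le k}(x_i-x_i')\Bigr|\lesssim\ln N .
\end{equation}

Now divide the block into $\lceil N^{1/4}\rceil$ nearly equal pieces. Let $\bar h_i$ be the value of $h$ at the first step of the piece containing $i$, and define $\bar h_i'$ similarly. Fix $p\ge2$. Under $P$, Rosenthal's inequality, \eqref{bern} and \eqref{rec} give
\[
\|y_i\|_p\lesssim\ln N,\qquad \|h_i-\bar h_i\|_p\lesssim N^{-5/8}\ln N .
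\]
The martingale form of Rosenthal's inequality then gives
\[
\Bigl\|\sum_i(h_i-\bar h_i)\cdot x_i\Bigr\|_p\lesssim(N^{1/2}+N^{1/p})N^{-5/8}\ln N\lesssim N^{-1/8}\ln N .
\]
The same holds with primes. Let $\mathcal G$ be the event that \eqref{kmt} holds, that both martingale sums are at most $N^{-1/10}$ in absolute value, and that the sum of the $x_i'$ over each piece has norm at most $\sqrt N$. Taking $p$ large, we get $P(\mathcal G^c)=O(N^{-c_0-1})$.

On $\mathcal G\cap\mathcal H$, the two bounds in the lemma hold by \eqref{stable}. On this event each piece contributes $O(N^{-1/2}\ln^2N)$ to $\sum(\bar h_i\cdot x_i-\bar h_i'\cdot x_i')$. Also, by \eqref{psi},
\[
\sum_i\bigl(\psi_i(h_i)-\tfrac12h_i'^T\Sigma_ih_i'\bigr)=O(N^{-1/2}\ln^2N).
\]
Hence $|\ln f-\ln f'|\lesssim N^{-1/10}$ on $\mathcal G\cap\mathcal H$. The measure $\min\{f,f'\}1_{\mathcal G\cap\mathcal H}\,dP$ therefore has mass at least
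\[
(1-O(N^{-1/10}))\bigl(Q'(\mathcal H)-N^{c_0}P(\mathcal G^c)\bigr)=1-O(N^{-1/10}).
\]
Its marginals are dominated by $Q$ and $Q'$, so it extends to the required coupling.
\end{proof}

\subsection{One block}

\begin{proposition}\label{block}
Start the backward chain at $t_+$ in a state with $\hat y=y_0$, where $|y_0|\le2\sqrt{\ln N}$. Let $z_0\in\mathbb R^2$ and $z(t)=z_0+D^{-1}(Z(t)-Z(t_+))$. There is a coupling under which, with probability $1-O(N^{-1/10}+|z_0-y_0|)$, throughout the block
\[
|\hat y(m)-z(t)|\le\frac{t-t_-}{t_+-t_-}\,|z_0-y_0|+O(N^{-1/2}\ln N).
\]
\end{proposition}

At $t_-$ the initial discrepancy has disappeared. This will prevent errors from accumulating over the blocks.

\begin{proof}
Let $\hat y_i$ be the scaled state after $i$ steps, and let $\xi_i$ encode the true jump. Using Lemma~\ref{compare}, couple this jump with an ideal jump that has parameters $(A/m,A/V)$ and the same $b$. Let $x_i$ encode the ideal jump, and define $y_i$ by \eqref{rec}. Stop at the first $k$ at which one of the following happens:
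\begin{itemize}
\item[(a)] the exceptional event of Lemma~\ref{compare} occurs;
\item[(b)] $\sum_{i\le k}|\xi_i-x_i|$ exceeds a large constant times $\ln N$;
\item[(c)] $|\hat y_k|>\ln N$.
\end{itemize}
After stopping, continue $x$ by the rule that defines $Q$, and continue the true chain independently.

Before stopping, Lemma~\ref{linear}(i) gives $R\asymp n\theta^3$, $P(b=1)\asymp\theta^2$, and $|\xi_i-x_i|\lesssim\delta$ in the notation of Lemma~\ref{compare}. So (a) has probability $O(Ne^{-\gamma N^{1/10}})$. Outside (a), the stopped sum in (b) has an exponential moment at most $(1+O(1/\ell))^\ell=O(1)$. Thus (a) or (b) occurs with probability $O(1/N)$. As long as neither has occurred, Lemma~\ref{linear}(ii), \eqref{stable} and $\sum j\le n$ give
\begin{equation}\label{close}
|\hat y_i-y_i|\lesssim N^{-1/2}\ln N,
\end{equation}
up to and including the stopping step.

By Lemma~\ref{linear}(i) and \eqref{close}, the conditional law of $x_i$ given the whole past is always a tilt within $O(N^{-1}\ln^2N)$ of the one prescribed by $Q$. By \eqref{psi}, the relative entropy of the two tilts is $O(\upsilon N^{-2}\ln^4N)$. By the chain rule and convexity, the law of $x$ has relative entropy $O(N^{-1}\ln^4N)$ with respect to $Q$. Pinsker's inequality bounds their total variation distance by $O(N^{-1/2}\ln^2N)$.

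We may therefore attach a sequence $x'$ with law $Q'$ so that the conclusions of Lemma~\ref{tilt} hold with probability $1-O(N^{-1/10})$. Then $\max|y_i|\lesssim\sqrt{\ln N}$, and \eqref{close} rules out (c).

Write $x_i'-\Sigma_ih_i'=\sqrt n\,\Sigma_i^{1/2}(W(t)-W(t-1/n))$, filling in $W$ by Brownian bridges. Then $y'-y_0$ is a Riemann sum for $D^{-1}\int_t^{t_+}\Psi\,dW$. The error is a Gaussian martingale of total variance $O(\ell^{-2})$, so it stays below $N^{-1/2}$ with probability $1-O(1/N)$. This proves the case $z_0=y_0$.

For general $z_0$, add $(z_0-y_0)(t-t_-)/(t_+-t_-)$ to the Gaussian path just constructed. By \eqref{forms} and the Cameron--Martin formula, the law of the new path is within total variation distance $O(|z_0-y_0|)$ of the law of $z$. Couple these two paths maximally.
\end{proof}

\subsection{Proof of Theorem~\ref{core}}

Choose $t_0=m_0/n\sim\ln n$ with $N_0:=N(t_0)\sim\ln\omega$. We first show that
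\begin{equation}\label{start}
\Delta(t_0)^{-1}X(m_0)\text{ is bounded in probability.}
\end{equation}
Call a vertex of $\DD_{m_0}$ deficient if its in-degree or its out-degree is $0$. Each of the following has expected count $(\ln n)^{O(1)}/n$: isolated vertices; pairs of deficient vertices within undirected distance $2$; and non-deficient vertices whose in-arcs, or whose out-arcs, all meet one deficient vertex. So a.a.s.\ the core arises by deleting the deficient vertices, and no arc meets two of them.

The number $k$ of vertices of in-degree $0$ has mean $n\rho+o(1)$, and its variance is at most its mean. Given $k$, their total out-degree is $\operatorname{Bin}(m_0,k/n)$, with mean $t_0k$ and variance at most $t_0k$. The same holds with directions reversed. Since $X_1=n(1-\theta^2)-(n-V)$ and $X_2=t_0(n-V)-(m_0-A)$, we obtain \eqref{start}.

Let $Z^*$ start from $Z^*(t_0)=n^{-1/2}M(t_0)^{-1}X(m_0)$, and let it have the increments of $Z$ as $t$ decreases. Apply Proposition~\ref{block}, with $z=D^{-1}Z^*$, to consecutive blocks going down from $t_0$, conditionally on the past, until $\{N\ge\omega\}$ is covered. If a hypothesis or a conclusion fails, continue the two processes independently.

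The entries of $D$ increase as $t$ decreases. So by \eqref{start} and \eqref{modulus}, applied on the range $N\ge N_0$, a.a.s.\ $|D^{-1}Z^*|\le\sqrt{\ln N}$ at the start of every block. After a successful block, the next one starts with $|z_0-y_0|\lesssim N^{-1/2}\ln N$. By \eqref{sum}, a.a.s.\ all blocks succeed. By \eqref{scale}, this proves the theorem with $Z^*$ in place of $Z$.

Finally, sample $Z(t_0)$ independently, set $Z=Z^*-Z^*(t_0)+Z(t_0)$ on these blocks, and extend $Z$ by its conditional law. For $t\le t_0$ we have $\|D(t)^{-1}D(t_0)\|\lesssim\sqrt{N_0/N(t)}$. So the additional error is at most $\sqrt{(\ln\omega)/N(t)}$ times one random variable that is bounded in probability. A.a.s.\ this is below $N^{-1/2}\ln N$ whenever $N\ge\omega$. \qed

\section{Structure of the Core}\label{sec:structure}

We now prove Theorem~\ref{structure}. Let the arcs arrive at rate $n$, so that $\Pi(ns)$ arcs are present at time $s$, where $\Pi$ is a unit Poisson process. Each ordered pair then receives arcs independently at rate $1/n$.

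The expected number of redundant arcs at time $s\ge1$ is $O(s^2)$. Put $\Xi=\sqrt{\ln\omega}$. By Doob's and Markov's inequalities on dyadic intervals, a.a.s.\ for all $s\ge1$,
\begin{equation}\label{clock}
|\Pi(ns)-ns|\le\Xi s\sqrt n,\qquad \#\{\text{redundant arcs at time }s\}\le\Xi s^3 .
\end{equation}
In our range $\Xi s/(\theta\sqrt n)\lesssim\sqrt{(\ln N)/N}$. Since $\omega$ is arbitrary, it suffices to prove the theorem with the time $s$ in place of $m/n$.

Fix an absolute constant $\alpha\in(0,1/10)$ with $4\alpha\theta\le\kappa$ for all $t$. Cover the range by consecutive intervals $[t,t']$ with $t'=t+\alpha\theta(t)$; there are $O(1)$ of them per block. By Theorem~\ref{core} and \eqref{modulus}, a.a.s.\ the core has $\asymp n\theta^2$ vertices throughout.

Let $\mathcal B$ be the event that these bounds on the core hold, but at some time no strong component $S$ has the properties in Theorem~\ref{structure}. A component with these properties contains most of the core, so it is the largest one. Thus we need only show that $P(\mathcal B)\to0$.

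\medskip\noindent{\bf Step 1: planting a cycle.}
Fix $J>1$. Let $\mathcal Z$ count the directed cycles at time $1$ with length in $[n^{1/3}/J,n^{1/3}]$. Then $E\mathcal Z=\sum_\nu(n)_\nu/(\nu n^\nu)=\ln J+o(1)$.

Given one such cycle $\mathcal C$, any other cycle that meets it is determined by its set of ears. An ear is a path, possibly closed, whose ends lie on $\mathcal C$ and whose arcs and inner vertices do not. The expected number of sets of $r$ arc-disjoint ears, each of length at most $n^{1/3}$, is at most $(n^{2/3}\cdot n^{1/3}/n)^r/r!=1/r!$. Hence $E\mathcal Z^2\le E\mathcal Z(E\mathcal Z+e)$.

Let $P_\nu$ be the law of the process with a fixed cycle $\mathcal C$ of length $\nu$ added. Chebyshev's inequality and the Mecke formula for Poisson processes give
\[
P(\mathcal B)\le P(\mathcal Z=0)+E[\mathcal Z;\mathcal B]\le \frac e{E\mathcal Z}+E\mathcal Z\cdot\max_\nu P_\nu(\mathcal B).
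\]
As $J$ is arbitrary, it suffices to show that $P_\nu(\mathcal B)\to0$ uniformly for $n^{1/3}/J\le\nu\le n^{1/3}$.

We now work under $P_\nu$. Let $I(s)$ and $O(s)$ be the sets of descendants and of ancestors of $\mathcal C$ at time $s$. Then $S=I(s)\cap O(s)$ is a strong component.

\medskip\noindent{\bf Step 2: the cycle has many descendants.}
We claim that
\begin{equation}\label{desc}
P_\nu\bigl(|I(t)|\le n\theta(1-\alpha/t)\bigr)\lesssim t^3/(\nu\theta).
\end{equation}
Explore $I(t)$ one vertex at a time. The number of vertices found after $k$ explorations can be represented as $\nu+(n-\nu)\widehat F(1-e^{-tk/n})$, where $\widehat F$ is the empirical distribution function of $n-\nu$ independent uniforms. The exploration ends when this number equals $k$. Its mean exceeds $k$ by
\[
n(1-e^{-tx}-x)+\nu e^{-tx},\qquad x=k/n .
\]
The function $(1-e^{-tx})/x=\int_0^te^{-ux}du$ equals $1$ at $x=\theta$, and its derivative on $[0,1]$ is at most $-1/4$. So $1-e^{-tx}-x\ge x(\theta-x)/4$ for $x\le\theta$. For $\nu\le k\le n\theta(1-\alpha/t)$, the mean therefore exceeds $k$ by at least a constant times $(k\theta+\nu)/t$.

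By Doob's inequality, the largest deviation from the mean over $k\le k_1$ has second moment $O(tk_1)$. Apply Chebyshev's inequality with $k_1=2^i\nu/\theta$ and sum over $i\ge0$. This gives \eqref{desc}.

The bounds \eqref{desc} sum to $o(1)$ over all the intervals, and they also hold for $O(t)$. On each interval we may thus restrict attention to the event $\mathcal E$ that $|I(t)|,|O(t)|\ge n\theta(1-\alpha/t)$ and the core at time $t'$ has $O(n\theta^2)$ vertices.

\medskip\noindent{\bf Step 3: the rest of the core.}
For $s\in[t,t']$, let $\mathcal P$ be the set of core vertices outside $I(s)$. Every core arc with head in $\mathcal P$ has its tail in $\mathcal P$. Let $n_1=|\mathcal P|$, and let $n_2$ count the pairs of core arcs with a common tail in $\mathcal P$. We claim that
\begin{equation}\label{second}
E_\nu\Bigl[\sup_{s\in[t,t']}(\theta n_1+n_2)^2;\,\mathcal E\Bigr]\lesssim t^{O(1)}\rho .
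\end{equation}

Call the objects counted by $n_r$ \emph{flags} of order $r$. Each flag has a base vertex $v\in\mathcal P$. To an ordered pair of flags we attach a subdigraph, its \emph{certificate}, by treating the two flags in turn as follows.
\begin{itemize}
\item If $v$ is not yet present, add it. Add also a backward walk from $v$ along core arcs, stopped on reaching a present vertex.
\item Add forward walks from $v$ along core arcs, each stopped on reaching a present vertex or on leaving $\mathcal P$. For order $2$, start one walk with each arc of the flag that is not yet present. For order $1$, add one walk if $v$ is not yet the tail of a present arc.
\end{itemize}
An arc that leaves $\mathcal P$ is an \emph{exit}. Its head is not counted as a vertex of the certificate.

Let $U$ be the vertex set of a certificate. Since $U$ misses $I(s)$, deleting $U$ does not change $I(t)$, and at time $t$ no arc goes from $I(t)$ to $U$. The core vertices in $I(s)$ induce positive in-degrees and out-degrees. So the head of every exit lies in the core of the digraph at time $t'$ with $U$ deleted. None of these necessary conditions involves $s$.

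Condition on the arcs with no end in $U$. On $\mathcal E$, the expected number of certificates of a given labeled shape is at most a product of the following factors: $t'/n$ for each arc inside $U$, $O(t\theta^2)$ for each exit, and $e^{-t\theta(1-\alpha/t)}=\rho e^{\alpha\theta}$ for each vertex.

After summing over its label, each inner vertex of a walk, together with one arc, contributes at most $t'\rho e^{\alpha\theta}\le e^{-\kappa/2}$. There are at most six walks. Summing over their lengths thus gives a factor $O(1/\theta)$ for each walk and for each free choice of a present vertex. Up to constants and powers of $t$, the contributions are:
\begin{center}
\begin{tabular}{ll}
a new base vertex $v$ & $n\rho$\\
a backward walk ending at $v$ & $1/(n\theta)$\\
any other backward walk & $1/(n\theta^2)$\\
a forward walk & $\theta^{-1}(\theta^2+1/(n\theta))\lesssim\theta$.
\end{tabular}
\end{center}

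A flag of order $r$ with a new base vertex needs $r$ forward walks, or at least $r-1$ if its backward walk ends at $v$. So it contributes $\rho\theta^{r-2}$.

Suppose instead that the base vertex of the second flag is already present. For order $1$, choosing it contributes $1/\theta$. For order $2$, there are only $O(1)$ pairs of present arcs with a common tail. Every other choice requires a forward walk, and contributes $\theta^{-1}\cdot\theta$. So such a flag contributes $\theta^{r-2}$. The first base vertex is always new, and \eqref{second} follows.

By \eqref{second}, Markov's inequality and \eqref{sum}, outside an event of probability $o(1)$ we have $t(\theta n_1+n_2)\le\ln N$ on all intervals where $\mathcal E$ holds. The same is true of the quantities $n_1',n_2'$ defined with directions reversed.

Clearly $V-V_S\le n_1+n_1'$. A core arc outside $S$ has its tail in $\mathcal P$ or its head in $I(s)\setminus O(s)$. Charge it to that vertex. A vertex charged $d$ times carries at least $d-1$ flags of order $2$. Also, every core vertex outside $S$ is the tail of a core arc. Therefore
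\[
0\le(A-A_S)-(V-V_S)\le n_2+n_2' .
\]

\noindent{\bf Step 4: redundant arcs.}
Up to time $3$, the expected number of redundant arcs is $O(1)$. Consider an interval $[t,t']$ with $t\ge2$. An arc outside $S$ during this interval has its tail outside $I(t)$ or its head outside $O(t)$. The conditioning of Step~3, with $|U|=1$, shows that on $\mathcal E$ the expected number of such loops and parallel pairs at time $t'$ is $O(t^2\rho)$. These bounds have a bounded sum. So with probability $1-O(1/\ln\omega)$, the total of all these counts is at most $\ln\omega$.

Hence $P_\nu(\mathcal B)\to0$, and Theorem~\ref{structure} is proved. \qed

\section{Combining the Results}\label{sec:final}

\subsection{The process $D(n,m)$}\label{sec:m}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Apply Theorems~\ref{structure} and~\ref{core} with $\sqrt\omega$ in place of $\omega$. Since $t-1\lesssim t\theta$, Theorem~\ref{core} remains true with $(V_S,A_S)$ in place of $(V,A)$.

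Suppose $\DD_m$ has $r$ redundant arcs, $r'$ of them outside $S$. It corresponds to the simple digraph with density $\tilde t=t-r/n$, and there
\begin{align*}
|V_1|-n\theta(\tilde t)^2&=V_S-n\theta^2+O(\theta\rho r),\\
|A_1|-\tilde t|V_1|&=A_S-tV_S+r'-r(1-V_S/n).
\end{align*}
We have $r'\lesssim\ln N$ and $1-V_S/n\lesssim\rho$. By \eqref{clock}, $\rho r\lesssim\Xi t^3\rho\lesssim\ln N$. So both corrections are $O(\ln N)$.

Also $t-\tilde t\lesssim\theta(\ln N)/N$. By \eqref{modulus}, replacing $M(t)Z(t)$ by $M(\tilde t)Z(\tilde t)$ adds a scaled error $O(N^{-1/2}\ln N)$. Now \eqref{forms} gives \eqref{mainbound}.
\end{proof}

The core of the simple digraph lies between its giant and the core of $\DD_m$. Outside $S$ it has at least as many arcs as vertices. In passing to it from the core of $\DD_m$, each lost vertex takes at least one out-arc with it. So the two inequalities of Theorem~\ref{structure} hold for its part outside $S$. Hence Theorem~\ref{main} also holds for this core, the object of the conjecture in \cite{PP}.

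\subsection{The process $D(n,p)$}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $n\tau(t)$ be the number of arcs of $D(n,t/n)$. The process $\tau$ is independent of $\{D(n,m)\}$. Take it independent of the whole coupling in part (i), applied with $\sqrt\omega$, in which $Z=\int\Psi\,dW$.

We can realize $n\tau(t)$ as the number of non-redundant arcs at time $-n\ln(1-t/n)$ in an independent copy of the process of Section~\ref{sec:structure}. By \eqref{clock} and Poisson tail bounds, a.a.s.\ for $1\le t\le t_*:=2\ln n$,
\[
|\tau(t)-t|\lesssim\Xi t/\sqrt n,\qquad |n\tau(t)-\Pi(nt)|\lesssim t^3\ln n .
\]

The L\'evy process $u\mapsto(\sqrt nW(\Pi(u)/n),\,\Pi(u)-u)$ has exponential moments and identity covariance. Apply Theorem~\ref{zaitsev} to its unit increments, and use the Brownian modulus of continuity. We obtain independent standard Brownian motions $\widetilde W$ in $\mathbb R^3$ and $\beta$ in $\mathbb R$ such that a.a.s., for $1\le t\le t_*$,
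\begin{equation}\label{recouple}
|W(\tau(t))-\widetilde W(t)|+|\sqrt n(\tau(t)-t)-\beta(t)|\lesssim\frac{t^3\ln n}{\sqrt n}.
\end{equation}
Since $\ln n=\ln N-\ln(\theta^3\rho)$, in our range
\begin{equation}\label{logs}
\frac{t^3\ln n}{\sqrt{n\theta}}=\frac{t^3\theta\sqrt\rho\,\ln n}{\sqrt N}\lesssim\frac{\ln N}{\sqrt N}.
\end{equation}

Let $\widetilde Z(t)=\int_t^\infty\Psi\,d\widetilde W$, and let $\tau^{-1}(u)$ be the time at which $\tau$ reaches or passes $u$. Then $Z(\tau(t))-\widetilde Z(t)$ equals
\[
\int_{\tau(t)}^{\tau(t_*)}\bigl(\Psi(u)-\Psi(\tau^{-1}(u))\bigr)dW(u)+\int_t^{t_*}\Psi\,d(W\circ\tau-\widetilde W)+\bigl(Z(\tau(t_*))-\widetilde Z(t_*)\bigr).
\]
Multiply by $D(t)^{-1}$, and use $\|D^{-1}\Psi\|\lesssim\theta^{-1/2}$ and $\|D^{-1}\Psi'\|\lesssim\theta^{-3/2}$.

Given $\tau$, the first term is a Gaussian martingale in reverse time. Its scaled standard deviation is $O(\Xi t/(\theta\sqrt n))=O(\Xi/\sqrt N)$. By the maximal inequality and \eqref{sum}, it is a.a.s.\ $O(N^{-1/2}\ln N)$ on all blocks. The second term obeys the same bound, by integration by parts, \eqref{recouple} and \eqref{logs}. The third has order $1/n$ in probability before scaling, and is negligible. Hence
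\[
|D^{-1}(Z(\tau(t))-\widetilde Z(t))|\lesssim N^{-1/2}\ln N .
\]

Now apply part (i) at density $\tau(t)$, and expand around $t$ in the norm of part (i). Replacing $\bmu(\tau)$ and $\tau\bmu'(\tau)$ in $G(\tau)$ by their values at $t$ costs $O(\sqrt{\ln N}\,|\tau-t|/\theta)$. The quadratic Taylor remainder of $n\bmu(\tau)$ costs $O(n(\tau-t)^2\theta\rho/\sqrt N)$. Both are $O(N^{-1/2}\ln N)$. Within this error,
\[
\frac{\mathbf U-n\bmu(t)}{\sqrt n}=\widetilde Z_1\bmu+t\Bigl(\widetilde Z_2+\frac{\sqrt n(\tau-t)}t\Bigr)\bmu' .
\]

The process $\widetilde Z+(0,\beta(t)/t)^T$ has the covariance required in (ii). The new matrix $\mathbf B$ is the old one plus $t\bmu'\bmu'^T$. So the new norm is at most the old one, and $\bmu'$ has new norm at most $1$. By \eqref{recouple} and \eqref{logs}, we may replace $\sqrt n(\tau-t)$ by $\beta(t)$.
\end{proof}

\subsection{Optimality, and the largest deviation}

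\begin{proof}[Proof of Theorem~\ref{lower}]
Fix a small $\alpha>0$. The interval $[t,t+\theta]$ contains $\asymp N/(\alpha\ln N)$ disjoint windows with endpoints in $n^{-1}\mathbb Z$ and length $\lceil\alpha\upsilon^{-1}\ln N\rceil/n$. Across each window, $n\theta^2$ increases by $O(\alpha\theta^{-1}\ln N)$.

By \eqref{scale}--\eqref{modulus}, the increments of $\sqrt nG_1$ across the windows are independent centered Gaussians of variance $\asymp\alpha\theta^{-2}\ln N$, up to errors that are a.a.s.\ uniformly $o(1/\theta)$. These errors come from the variation of $M$. The same holds in $D(n,p)$, where $G_1$ has the additional independent term $2\theta\theta'\beta$.

A.a.s.\ one of these Gaussians is below $-\sqrt{\ln N}$ times its standard deviation. If $\alpha$ is small enough, then $n\theta^2+\sqrt nG_1$ decreases across that window by at least a constant times $\theta^{-1}\ln N$. But $|V_1|$ never decreases. So at one endpoint of the window, the error is at least half of that amount.
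\end{proof}

\begin{proof}[Proof of Corollary~\ref{DE}]
Put $\chi=\rho^2+2\theta'$. We have $G_1=\theta^2(Z_1+tgZ_2)$ and
\[
\bigl(\Lambda+\diag(0,1/t)\bigr)\,\theta^2(1,tg)^T=\chi\,(1,1)^T .
\]
So $E[G_1(s)G_1(t)]=(s\theta(s)^2)'\chi(t)$ for $s\le t$. Hence $G_1/\chi$ is a Brownian motion run with the continuous clock $\varphi=(t\theta^2)'/\chi\asymp\theta/\rho$.

Over the range $N\ge\ln n$, the function $\ln\varphi$ increases by $T=(\frac43+o(1))\ln n$. By Brownian scaling, $\sup|G_1|/\sqrt{\mathbf B_{11}}$ has the law of $\beta_T^*=\sup_{1\le s\le e^T}|\beta(s)|/\sqrt s$. The Darling--Erd\H os theorem~\cite{DE} states that, as $T\to\infty$,
\[
P\Bigl(\sqrt{2\ln T}\,\beta_T^*\le2\ln T+\tfrac12\ln\tfrac{\ln T}{4\pi}+x\Bigr)\to\exp(-2e^{-x}).
\]
Here $\ln T=u_n+o(1)$. By Theorem~\ref{main}(ii), the supremum in the corollary a.a.s.\ differs from the Gaussian one by $O(\ln\ln n/\sqrt{\ln n})=o(u_n^{-1/2})$.
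\end{proof}

\end{document}
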